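\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\Er}{\mathcal{R}}
\newcommand{\BV}{\mathcal{B}(V)}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\ov}{\overline}
\newcommand{\pp}{\partial}

\title{\bf Non commutative functional calculus:\\ a short proof for unbounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colombo, Gentili, Sabadini and Struppa, \cite{unb}, defined the functions of a closed
quaternionic operator $T$ through the bounded operator $A=(T-k\Id)^{-1}$, $k\in\rr$, and showed
that they are given by a Cauchy integral in which $k$ does not appear. We give a short,
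self-contained proof of this result. The $S$-resolvents of both $T$ and $A$ are obtained from one
bounded complex linear map, $X\mapsto AX$. The integral does not depend on the imaginary unit
because it is an even and affine function of that unit.
\end{abstract}

\section{Introduction}

Let $T$ be a closed, unbounded, right linear operator on a quaternionic Banach space $V$, and let
$k$ be a real point of its $S$-resolvent set. The main result of \cite{unb} (Theorems 3.13 and
3.14 there) has two parts. First, the map $\Phi(s)=(s-k)^{-1}$ carries the extended $S$-spectrum
of $T$ onto the $S$-spectrum of $A=(T-k\Id)^{-1}$, and it matches the functions which are regular
on these two sets. Second, the operator $f(T):=(f\circ\Phi^{-1})(A)$ is independent of $k$, and
$$
f(T)=f(\infty)\Id+\frac{1}{2\pi}\int_{\pp W_I}S^{-1}(s,T)\,ds_I\,f(s).
$$
The original proof uses four identities between quaternions and a separate operator computation
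for each inclusion between the spectra. It also needs the bounded calculus of \cite{bdd}, whose
independence of the unit $I$ is usually proved with the slice Cauchy formula and a double
integral. The theory is presented in the monograph \cite{book}. In \cite{direct}, Gantner takes
the formula above as a definition, and so treats operators with no real resolvent point.

A more recent approach makes $V$ a complex space by right multiplication. It was developed by
Gantner, \cite{onesided}, for intrinsic functions, and by Benabdi and Barraa, \cite{bb}, for
bounded operators; Vasilescu, \cite{vas}, works with a complexification. The closest work to ours
is that of Huo, Sabadini and Xu, \cite[Theorem 4.8]{hsx}, which covers closed operators and
general slice regular functions. The complex resolvent on $V$, however, is not quaternionic
linear, and so it is not the $S$-resolvent. To reach the theorem in this way one has to identify
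the two spectra of a closed operator, convert one resolvent into the other, decompose $f$ and
recombine its components, and then invoke the corresponding theorem for closed complex operators,
\cite[VII.9]{ds}.

We avoid these steps by putting the complex structure on the space of operators instead of $V$.
On that space $\Lambda X=AX$ is a bounded complex linear map, and
$$
S^{-1}(p,A)=(p-\Lambda)^{-1}\Id,\qquad S^{-1}(s,T)=-\big(1-(s-k)\Lambda\big)^{-1}\Lambda\Id .
$$
Both kernels are therefore holomorphic, and the relation between them is a division of
polynomials of degree one. The independence of $I$ follows by comparing $I$ with $-I$. We assume
no functional calculus, complex or quaternionic, and no lemma of \cite{bdd} or \cite{unb}. The
tools are the closed graph theorem and elementary complex analysis.

Several ingredients are borrowed. Lemma \ref{pencil} applies to operators the factorization which
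\cite{onesided}, \cite{bb} and \cite{hsx} apply to vectors. It amounts to reading the
$S$-resolvent equation of \cite{bdd} as a Sylvester equation, in the manner of Rosenblum,
\cite{ros}. Identity (\ref{factor}) is implicit in the computations of \cite{unb}, and the final
change of variable is the classical one, \cite{ds}. The parity argument is related to the
cancellation between conjugate halves of a contour, used for intrinsic functions in \cite{gr}
and \cite{onesided}. What we add is the description of both kernels by the single bounded map
$\Lambda$, and the resulting proof.

\section{Preliminary results}

\subsection{Slice regular functions}

Let $\Sp=\{I\in\hh : I^2=-1\}$, $L_I=\rr+I\rr$, and let $\ov{\hh}=\hh\cup\{\infty\}$ be the one
point compactification of $\hh$. A set is axially symmetric if, together with a point $x+Iy$, it
contains the sphere $x+y\Sp$.

\begin{definition}
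Let $\Omega\subset\ov{\hh}$ be open. A continuous function $f:\Omega\to\hh$ is regular if it is
real differentiable on $\Omega\cap\hh$ and $(\pp_x+I\pp_y)f(x+Iy)=0$ on $\Omega\cap L_I$ for all
$I\in\Sp$.
\end{definition}

\noindent
If $J\in\Sp$ is orthogonal to $I$, the differential equation says that
\begin{equation}\label{split}
f=f_1+f_2J\ \text{ on }\Omega\cap L_I,\quad\text{with } f_1,f_2:\Omega\cap L_I\to L_I
\text{ holomorphic.}
\end{equation}

\begin{definition}\label{class}
Let $K\subset\ov{\hh}$ be compact and axially symmetric. We write $f\in\Er_K$ if $f$ is regular
on an open set containing $K$ and, on some axially symmetric neighborhood of $K$,
\begin{equation}\label{slice}
f(x+Iy)=\alpha(x,y)+I\beta(x,y)\qquad\text{for all } I\in\Sp,
\end{equation}
where $\alpha,\beta$ are $\hh$-valued and do not depend on $I$. Functions which agree near $K$
are identified.
\end{definition}

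\noindent
This is the class now in common use, see \cite{direct}. It contains all the functions admitted in
\cite{unb}, as we check in Remark \ref{circ}.

A cycle in $L_I$ is a finite sum of closed rectifiable curves. We set $ds_I=-I\,ds$, so that the
winding number of a cycle $\gamma$ is $n(\gamma,z)=\frac{1}{2\pi}\int_\gamma(s-z)^{-1}ds_I$. We
say that $\gamma$ \emph{surrounds $K$ in $\Omega$} if it lies in $\Omega\setminus K$, and
$n(\gamma,\cdot)$ equals $1$ on $K\cap L_I$ and $0$ on $L_I\setminus\Omega$. We will use three
classical facts about an open set $O\subset L_I$, see \cite[VII.4]{conway}.
\begin{itemize}
\item[(C1)] Every compact subset of $O$ is surrounded in $O$ by some cycle.
\item[(C2)] Let $g$ be holomorphic on $O$, with values in a complex Banach space. The integral of
$g$ along a cycle in $O$ depends only on the winding numbers of the cycle about the points of
$L_I\setminus O$.
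\item[(C3)] If $g:O\to L_I$ is holomorphic and $\gamma$ surrounds $\{0\}$ in $O$, then
$\frac{1}{2\pi}\int_\gamma p^{-1}dp_I\,g(p)=g(0)$.
\end{itemize}
By (\ref{split}), (C3) also holds when $g$ is the restriction of a regular function.

\subsection{The case of bounded operators}

Let $V$ be a bilateral quaternionic Banach space and let $\BV$ be the Banach space of its bounded
right linear operators. For $X\in\BV$ and $c\in\hh$ we set $(cX)v=c(Xv)$ and $(Xc)v=X(cv)$. In
particular $c\Id=\Id c$ and $(AX)c=A(Xc)$.

\begin{definition}
For $A\in\BV$ and $p\in\hh$ let $Q_p(A)=A^2-2Re[p]A+|p|^2\Id$. The $S$-resolvent set $\rho_S(A)$
consists of the points $p$ for which $Q_p(A)$ is bijective, and its complement in $\hh$ is the
$S$-spectrum $\sigma_S(A)$. For $p\in\rho_S(A)$ we set
$$
S^{-1}(p,A)=Q_p(A)^{-1}(\ov p\Id-A).
$$
\end{definition}

\noindent
The set $\sigma_S(A)$ is axially symmetric. It is compact, since $Q_p(A)$ is continuous in $p$
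and $|p|^{-2}Q_p(A)\to\Id$ as $p\to\infty$.

Fix $I\in\Sp$. We denote by $E_I$ the space $\BV$, regarded as a complex Banach space in which
$z\in L_I$ acts by $X\mapsto Xz$. The map
$$
\Lambda:E_I\to E_I,\qquad \Lambda X=AX,
$$
is bounded and complex linear. If $X(s)$ is a holomorphic function with values in $E_I$ and $f$
is regular, then (\ref{split}) gives
$$
\int_\gamma X\,ds_I\,f=\int_\gamma Xf_1\,ds_I+\Big(\int_\gamma Xf_2\,ds_I\Big)J,
$$
so (C2) applies to integrals of this form.

\begin{lemma}\label{pencil}
Let $a,b\in L_I$, and assume that $N=|a|^2\Id-2Re[a\ov b]A+|b|^2A^2$ is bijective. Then
$a-b\Lambda$ is invertible on $E_I$, and
$$
(a-b\Lambda)^{-1}X=N^{-1}(X\ov a-AX\ov b).
$$
\end{lemma}
\begin{proof}
The maps $a-b\Lambda$ and $\ov a-\ov b\Lambda$ commute, and their product is the invertible map
$X\mapsto NX$.
\end{proof}

\noindent
Taking $a=p$, $b=1$ and $X=\Id$, we obtain
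\begin{equation}\label{resA}
S^{-1}(p,A)=(p-\Lambda)^{-1}\Id,\qquad p\in\rho_S(A)\cap L_I.
\end{equation}

\begin{theorem}\label{bounded}
Let $\phi\in\Er_{\sigma_S(A)}$ be regular on the open set $\Omega\supset\sigma_S(A)$, and let the
cycle $\gamma\subset L_I$ surround $\sigma_S(A)$ in $\Omega$. Then the operator
$$
\phi(A):=\frac{1}{2\pi}\int_\gamma S^{-1}(p,A)\,dp_I\,\phi(p)
$$
depends neither on $\gamma$ nor on $I$.
\end{theorem}
\begin{proof}
By (\ref{resA}) the kernel is holomorphic, so for fixed $I$ the choice of $\gamma$ is irrelevant
by (C2). Call the resulting operator $F(I)$. If we reverse $\gamma$ and replace $I$ by $-I$, we
change neither the integral nor the winding numbers, because $L_{-I}=L_I$ and $dp_{-I}=-dp_I$.
Hence $F(-I)=F(I)$.

Now shrink $\Omega$ so that it is axially symmetric and (\ref{slice}) holds on it. By symmetry, a
single cycle in the $(x,y)$-plane serves for all $I$, through $p=x+Iy$. Since $Q=Q_p(A)$ does not
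depend on $I$, the integrand is
$$
\big(Q^{-1}(x\Id-A)-yQ^{-1}I\big)(dy-I\,dx)(\alpha+I\beta).
$$
Expanding and using $I^2=-1$, we find $F(I)=C+\ell(I)$, with $C$ constant and $\ell$ real linear.
As $F$ is even, $\ell(I)=0$.
\end{proof}

\noindent
The choice $\gamma=\pp(U\cap L_I)$, for a suitable bounded neighborhood $U$ of $\sigma_S(A)$,
gives the functional calculus of \cite{bdd}.

\section{Functional calculus for unbounded operators}

Let $T:\dom(T)\subset V\to V$ be a closed right linear operator. We do not need its domain to be
dense, or invariant under left multiplication by quaternions.

\begin{definition}
Let $\rho_S(T)$ be the set of the points $s\in\hh$ for which
$$
Q_s(T)=T^2-2Re[s]T+|s|^2\Id:\ \dom(T^2)\to V
$$
is bijective. We set $\sigma_S(T)=\hh\setminus\rho_S(T)$,
$\ov{\sigma}_S(T)=\sigma_S(T)\cup\{\infty\}$, and
$$
S^{-1}(s,T)=Q_s(T)^{-1}\ov s-TQ_s(T)^{-1},\qquad s\in\rho_S(T).
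$$
\end{definition}

\noindent
On $\dom(T)$ this operator equals $-Q_s(T)^{-1}(T-\ov s\Id)$. We will see that it is bounded, so
$\rho_S(T)$ is the $S$-resolvent set of \cite{unb}.

Let $k\in\rho_S(T)\cap\rr$. Since $(T-k\Id)^2=Q_k(T)$ is bijective, so is
$T-k\Id:\dom(T)\to V$, and
$$
A:=(T-k\Id)^{-1}
$$
belongs to $\BV$ by the closed graph theorem. Let $\Phi$ be the homeomorphism of $\ov{\hh}$ given
by $\Phi(s)=(s-k)^{-1}$, $\Phi(k)=\infty$, $\Phi(\infty)=0$.

\begin{theorem}\label{transfer}
Let $k\in\rho_S(T)\cap\rr$ and $K=\sigma_S(A)\cup\{0\}$. Then:
\begin{itemize}
\item[1.] $\Phi(\ov{\sigma}_S(T))=K$, and $K=\sigma_S(A)$ when $T$ is unbounded.
\item[2.] For every $I\in\Sp$, the function $S^{-1}(\cdot,T)$ is holomorphic on
$\rho_S(T)\cap L_I$ with values in $E_I$. For $s\in\rho_S(T)\setminus\{k\}$ and $p=\Phi(s)$,
\begin{equation}\label{kernel}
S^{-1}(s,T)=p\Id-S^{-1}(p,A)p^2.
\end{equation}
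\item[3.] The map $f\mapsto\phi=f\circ\Phi^{-1}$ is a bijection from $\Er_{\ov{\sigma}_S(T)}$
onto $\Er_K$.
\end{itemize}
\end{theorem}
\begin{proof}
1. Put $q=s-k$. We have $Q_s(T)=Q_q(T-k\Id)$, and $A^2$ is a bijection from $V$ onto
$\dom(T^2)$. Therefore $s\in\rho_S(T)$ exactly when
\begin{equation}\label{factor}
N:=Q_s(T)A^2=\Id-2Re[q]A+|q|^2A^2
\end{equation}
is bijective. For $q\neq0$ and $p=q^{-1}$ we have $N=|q|^2Q_p(A)$, which proves the first
assertion. If $T$ is unbounded, then $\dom(T)\neq V$. In this case $Q_0(A)=A^2$ is not onto, and
$0\in\sigma_S(A)$.

2. Let $s\in\rho_S(T)\cap L_I$. By (\ref{factor}), $Q_s(T)^{-1}=A^2N^{-1}$, and $N^{-1}$ is
bounded and commutes with $A$. Lemma \ref{pencil}, with $a=1$, $b=q$ and $X=A=\Lambda\Id$, gives
$$
S^{-1}(s,T)=Q_s(T)^{-1}\ov q-(T-k\Id)Q_s(T)^{-1}=N^{-1}(A^2\ov q-A)
=-(1-q\Lambda)^{-1}\Lambda\Id.
$$
The right hand side is a holomorphic $E_I$-valued function of $s$, also at $s=k$. For $q=p^{-1}$,
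$$
-(1-q\Lambda)^{-1}\Lambda=-p(p-\Lambda)^{-1}\Lambda=p-p^2(p-\Lambda)^{-1}.
$$
Applying this to $\Id$ and using (\ref{resA}), we get (\ref{kernel}).

3. In the coordinates $(x,y)$, the map $\Phi$ acts on all the planes $L_I$ as one and the same
M\"obius transformation. Hence composition with $\Phi$ or $\Phi^{-1}$ preserves (\ref{split}) and
(\ref{slice}), and only the regularity of $\phi$ at $0$ has to be checked. There $\phi$ is
continuous, so the singularity is removable in each $L_I$. The Taylor coefficients can be
computed along $\rr$, and thus do not depend on $I$. It follows that $\phi(p)=\sum_n p^na_n$ near
$0$, and $\phi$ is regular.
\end{proof}

\begin{definition}
For $f\in\Er_{\ov{\sigma}_S(T)}$ we set $f(T)=\phi(A)$, where $\phi=f\circ\Phi^{-1}$.
\end{definition}

\begin{theorem}\label{main}
Let $T$ be closed, with $\rho_S(T)\cap\rr\neq\emptyset$, and let $f\in\Er_{\ov{\sigma}_S(T)}$.
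Then $f(T)$ is the same for all $k\in\rho_S(T)\cap\rr$.

Let moreover $W\supset\ov{\sigma}_S(T)$ be open, let $f$ be regular on an open set
$\Omega\supset W\cup\pp W$, and let $I\in\Sp$. Suppose that $W_I=W\cap L_I$ is bounded by
finitely many rectifiable Jordan curves, positively oriented. Then
\begin{equation}\label{formula}
f(T)=f(\infty)\Id+\frac{1}{2\pi}\int_{\pp W_I}S^{-1}(s,T)\,ds_I\,f(s).
\end{equation}
\end{theorem}
\begin{proof}
Let $\Omega$ be any open neighborhood of $\ov{\sigma}_S(T)$ on which $f$ is regular, and consider
the cycles $\Gamma$ in $\Omega\cap\rho_S(T)\cap L_I$ such that
\begin{equation}\label{wind}
n(\Gamma,\cdot)=0\ \text{ on }\sigma_S(T)\cap L_I,\qquad
n(\Gamma,\cdot)=-1\ \text{ on }L_I\setminus\Omega.
\end{equation}
A boundary $\pp W_I$ as in the statement is one of them, because $W$ contains $\infty$. By
Theorem \ref{transfer} and (C2), the integral of $S^{-1}(s,T)\,ds_I\,f(s)$ has the same value
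along all these cycles. So it is enough to compute it along one.

By (C1) there is a cycle $\gamma\subset L_I$ which surrounds $K=\sigma_S(A)\cup\{0\}$ in
$\Phi(\Omega)$. Let $\Gamma=\Phi^{-1}(\gamma)$. The substitution $s=k+p^{-1}$, $ds=-p^{-2}dp$,
gives, for $z\in L_I$,
$$
\frac{ds}{s-z}=\frac{dp}{p-\Phi(z)}-\frac{dp}{p},
$$
where the first term on the right is absent if $z=k$. Thus
$n(\Gamma,z)=n(\gamma,\Phi(z))-1$, with $n(\gamma,\infty)=0$, and $\Gamma$ satisfies
(\ref{wind}). The same substitution, together with (\ref{kernel}) and (C3), gives
$$
\frac{1}{2\pi}\int_\Gamma S^{-1}(s,T)\,ds_I\,f(s)
=\frac{1}{2\pi}\int_\gamma\big(S^{-1}(p,A)-p^{-1}\Id\big)\,dp_I\,\phi(p)
=\phi(A)-\phi(0)\Id.
$$
Since $\phi(0)=f(\infty)$, this proves (\ref{formula}). Neither the integrand on the left nor
condition (\ref{wind}) involves $k$, so $f(T)$ does not depend on $k$.
\end{proof}

\begin{remark}\label{circ}{\rm
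In \cite{unb}, condition (\ref{slice}) is not imposed. Instead, $f$ is regular on an open set
$\Omega$ which contains $\infty$ and the circularization of $\sigma_S(T)$, that is, all the
$3$-spheres $\{w\in\hh:|w-x|=|y|\}$ with $x+Iy\in\sigma_S(T)$. Such a function belongs to
$\Er_{\ov{\sigma}_S(T)}$, so that Theorem \ref{main} applies to it.

Indeed, fix $i\in\Sp$, and let $D$ be the union of those components of the open set
$\{x+iy:\ x+y\Sp\subset\Omega\}$ which meet $\rr$. Then $D$ contains the exterior of a disc. It
also contains $\sigma_S(T)\cap L_i$, because each $3$-sphere above cuts $L_i$ in a circle which
meets $\rr$. For $x+iy\in D$ we have the representation formula of \cite{ext},
$$
f(x+Iy)=\tfrac12(1-Ii)f(x+iy)+\tfrac12(1+Ii)f(x-iy),
$$
since both sides are annihilated by $\pp_x+I\pp_y$ and agree for $y=0$. This is (\ref{slice}).

The correspondence $f\leftrightarrow\phi$, on the other hand, cannot be stated in terms of
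circularizations, because $\Phi$ does not preserve them. For $k=2$, the circularization of
$\Phi(\Sp)=-\frac25+\frac15\Sp$ contains $-\frac15=\Phi(-3)$, while that of $\Sp$ does not
contain $-3$. This is why we use Definition \ref{class}, as is done in \cite{direct}.
}
\end{remark}

\end{document}
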